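\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}

\title[Calabi-Yau threefolds with a non-symplectic involution]{The fundamental groups of Calabi-Yau threefolds with a non-symplectic involution}
\author{Claude}
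\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that exactly five finite groups are fundamental groups of Calabi-Yau threefolds with a non-symplectic involution: the trivial group, $\IZ/2$, $(\IZ/2)^2$, $(\IZ/2)^3$ and $\IZ/4$.
\end{abstract}

\maketitle

\section{Introduction}

Nikulin in \cite{Nikulin} classified the K3 surfaces with an involution which changes the sign of the volume form, and Borcea \cite{Borcea} and Voisin \cite{Voisin} used them to build Calabi-Yau threefolds. These threefolds carry an involution of the same kind. In general, a Calabi-Yau threefold with such an involution is the geometric datum of an O3/O7 orientifold \cite{GrimmLouis}, and no classification is known. N.-H.~Lee in \cite{NHLee} studied the case of Picard number one, and showed that the quotient by the involution is simply connected whenever the threefold has finite fundamental group. In this paper we determine the fundamental group of the threefold itself.

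By a \emph{Calabi-Yau threefold} we mean a smooth complex projective threefold $Y$ with finite fundamental group and a nowhere vanishing holomorphic $3$-form $\Omega$. For the case of infinite fundamental group see \cite{OguisoSakurai}. An involution $\iota$ of $Y$ is \emph{non-symplectic} if $\iota^*\Omega=-\Omega$.

\begin{theorem}\label{main}
A finite group is the fundamental group of a Calabi-Yau threefold with a non-symplectic involution if and only if it is isomorphic to one of
$$
\{1\},\qquad \IZ/2,\qquad (\IZ/2)^2,\qquad (\IZ/2)^3,\qquad \IZ/4.
$$
\end{theorem}

Without the involution many more groups occur, see \cite{BeauvilleQ, BorisovHua, Braun, Davies}. Whether there are only finitely many is part of the boundedness problem for Calabi-Yau threefolds, which we do not settle. Theorem \ref{main} gives finiteness, and the exact list, for threefolds with a non-symplectic involution, with no hypothesis on the Picard number, on the fixed locus or on the existence of a fibration. It also excludes such involutions on whole deformation classes. For instance, no smooth deformation of a free quotient of a quintic by $\IZ/5$ has one.

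The Lefschetz formula shows at once that the group is abelian, but it does not bound its exponent. Our main tool is a congruence between a number of characters of $\pi_1(Y)$ and a cup product on the fixed surface. It rests on the parity argument of Mumford for theta characteristics and Prym varieties \cite{Mumford}. The idea of restricting dihedral actions by counting cohomology modulo two comes from R.~Lee's approach \cite{RLee} to Milnor's theorem on free actions on spheres \cite{Milnor}.

In section 2 we lift the involution to the universal cover and give examples for the five groups. Section 3 contains the congruence, which implies that the exponent divides four. In section 4 we exclude $\IZ/4\times\IZ/2$. In section 5 we exclude $(\IZ/2)^4$ by means of the minimal model program. Theorem \ref{main} is deduced in section 6.

\section{Non-symplectic involutions on Calabi-Yau threefolds}

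\subsection{The universal cover}
Let $Y$ be a Calabi-Yau threefold with a non-symplectic involution $\iota$, let $X$ be its universal cover and let $G=\pi_1(Y)$. We have $H^1(X,\calO_X)=0$, hence $H^2(X,\calO_X)=0$ by Serre duality, and the holonomy group of $X$ is $\mathrm{SU}(3)$ \cite{Beauville}. The lifts of $\mathrm{id}_Y$ and of $\iota$ form a group $\Gamma$ in which $G$ has index two. We write $G[2]$ for the set of $g\in G$ with $g^2=1$.

\begin{lemma}\label{basic}
Let $t\in\Gamma\setminus G$.
\begin{itemize}
\item[a)] The element $t$ is an involution, $tgt=g^{-1}$ for all $g\in G$, and $G$ is abelian.
\item[b)] The stabilizer in $\Gamma$ of a point of $X$ has order at most two.
\item[c)] The set $\Fix_X(t)$ is a non-empty disjoint union of smooth surfaces and points. If it is finite, it has $16$ elements.
\end{itemize}
\end{lemma}
\begin{proof}
Since $t$ acts by $-1$ on $H^3(X,\calO_X)$, its holomorphic Lefschetz number is $2$. So $t$ has a fixed point \cite{AtiyahBott}. Then $t^2\in G$ has a fixed point, and $t^2=1$. Applying this to $tg$ we see that conjugation by $t$ is the inversion of $G$, which gives a). A stabilizer meets $G$ trivially, which gives b). At a fixed point the differential of $t$ has determinant $-1$, so its eigenvalues are $(1,1,-1)$ or $(-1,-1,-1)$. A point of the second type contributes $1/8$ to the Lefschetz number.
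\end{proof}

\begin{remark}\label{subgroups}
By a), $t$ normalizes every subgroup $G'\subset G$. Thus $X/G'$ is again a Calabi-Yau threefold with a non-symplectic involution.
\end{remark}

\subsection{Hermitian bundles}
Let $P$ be a projective scheme with an involution $\iota$. It is covered by $\iota$-stable affine open sets. On such a set we write $\bar f$ for $\iota^*f$. This operation is $\IC$-linear; complex conjugation is never meant.

\begin{definition}
A \emph{Hermitian form} on a vector bundle $E$ over $P$ consists of pairings $h\colon E(U)\times E(U)\to\calO_P(U)$, for the $\iota$-stable open sets $U$, which are compatible with restriction, are $\calO_P(U)$-linear in the first variable, satisfy $h(y,x)=\overline{h(x,y)}$, and induce an isomorphism $\iota^*E\cong E^\vee$. A subbundle is \emph{Lagrangian} if it has half the rank of $E$ and $h$ vanishes on it. If $P$ is Gorenstein, Hermitian forms with values in $\omega_P$ are defined in the same way, using the natural action of $\iota$ on $\omega_P$.
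\end{definition}

For $\alpha\in\widehat G:=\Hom(G,\IC^*)$ let $L_\alpha$ be the line bundle on $Y$ whose local sections are the functions $f$ on $X$ with $f\circ g=\alpha(g)f$. Its cohomology is an eigenspace of that of $\calO_X$, so
\begin{equation}\label{cohL}
h^1(L_\alpha)=0\ \text{ for all }\alpha,\qquad h^0(L_\alpha)=0\ \text{ for }\alpha\neq1.
\end{equation}
Fix $t\in\Gamma\setminus G$. By Lemma \ref{basic} the formula $h(f,f')=f\cdot(f'\circ t)$ defines a Hermitian form on $L_\alpha$. In particular $\iota^*L_\alpha\cong L_\alpha^{-1}$.

Let $S\subset Y$ be the union of the surfaces fixed by $\iota$. It can be empty or disconnected. On $S$ a Hermitian form is a non-degenerate symmetric bilinear form. Hence $L_\alpha|_S$ is the complexification of a flat real line bundle, whose class we denote by $[\alpha]\in H^1(S,\IF_2)$. The square $[\alpha]^2$ is the reduction of the torsion class $c_1(L_\alpha|_S)$, so that
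\begin{equation}\label{squares}
[\alpha]^2[\beta]^2=0\quad\text{in }H^4(S,\IF_2)\quad\text{for all }\alpha,\beta\in\widehat G.
\end{equation}

\subsection{Examples}

\begin{example}\label{quadrics}
Index the coordinates of $\IP^7$ by $v\in\IF_2^3$ and define $X$ by
$$
\sum_v c_{iv}x_v^2=0,\qquad i=1,\dots,4,
$$
where all $4\times4$ minors of $(c_{iv})$ are non-zero. Every point of $X$ has at least five non-zero coordinates, so $X$ is a smooth, simply connected Calabi-Yau threefold. The group $\Hom(\IF_2^3,\{\pm1\})$ acts by $x_v\mapsto g(v)x_v$. A non-trivial element fixes two coordinate subspaces $\IP^3$, which miss $X$. The involution $t\colon x_0\mapsto -x_0$ commutes with this action and fixes a surface, so it is non-symplectic. Dividing by subgroups we obtain $(\IZ/2)^k$ for $k=0,1,2,3$.
\end{example}

\begin{example}\label{four}
On $(\IP^1)^4$ consider
$$
g(y)=(y_2,\,-y_1,\,y_4,\,-y_3),\qquad t(y)=(1/y_2,\,1/y_1,\,-1/y_3,\,1/y_4).
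$$
Then $g$ has order four, while $t$ and $tg$ are involutions. Put
$$
p_\pm=y_1y_2\pm\frac1{y_1y_2},\qquad q_\pm=\frac{y_1}{y_2}\pm\frac{y_2}{y_1},
$$
and define $p'_\pm,q'_\pm$ by the same formulas in $y_3,y_4$. The Laurent polynomials
$$
1,\quad q_-,\quad q'_-,\quad q_-q'_-,\quad p_+p'_-,\quad q_+p'_-,\quad p_-p'_+,\quad p_-q'_+
$$
are invariant under $g$ and $t$. We regard them as sections of $\calO(2,2,2,2)$ and check that they have no common zero. The first four vanish together only where $(y_1,y_2)$ or $(y_3,y_4)$ belongs to $\{(0,0),(\infty,\infty)\}$. At these two points the sections $p_\pm$ of $\calO(2,2)$ are non-zero. Moreover $p_+,p_-,q_+$ have no common zero on $\IP^1\times\IP^1$. So one of the last four sections does not vanish.

A general linear combination $F$ therefore defines a smooth, simply connected Calabi-Yau threefold $X$ which misses the $16$ fixed points of $g^2$. Its volume form is the residue of $F^{-1}\bigwedge_i dy_i/y_i$, on which $g$ acts by $1$ and $t$ by $-1$. Thus $X/\langle g\rangle$ has fundamental group $\IZ/4$ and a non-symplectic involution.
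\end{example}

\section{A congruence on the fixed surface}

\subsection{A parity lemma on curves}
The following is a form of Mumford's argument in \cite{Mumford}. We allow the involution to be the identity on some components.

\begin{lemma}\label{parity}
Let $Z$ be a projective nodal curve with an involution. Let $F$ be a vector bundle on $Z$ with a Hermitian form $H$ with values in $\omega_Z$, and let $F_1\subset F$ be a Lagrangian subbundle. Then $h^0(F)\equiv\chi(F_1)\pmod 2$.
\end{lemma}
\begin{proof}
Put $Q=F/F_1$ and let $\delta\colon H^0(Q)\to H^1(F_1)$ be the connecting map. The form $H$ pairs $F_1$ and $Q$ perfectly. By Serre duality, $H$ and the trace $\Tr\colon H^1(\omega_Z)\to\IC$ give a perfect bilinear pairing between $H^1(F_1)$ and $H^0(Q)$. So $\delta$ has the same rank as the form $\varphi(x,y)=\Tr H(\delta x,y)$ on $H^0(Q)$.

Choose lifts $x_i,y_i$ of $x,y$ to $F$ on a cover by stable affine open sets. Then
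$$
H(x_j,y_j)-H(x_i,y_i)=H(x_j-x_i,y_j)+\overline{H(y_j-y_i,x_i)}.
$$
The left side is a coboundary, and $\Tr$ is invariant under automorphisms of $Z$. Hence $\varphi(x,y)+\varphi(y,x)=0$ and $\rk\delta$ is even. We conclude from $h^0(F)=h^0(F_1)+h^1(F_1)-\rk\delta$.
\end{proof}

\subsection{The intersection of a divisor with its conjugate}
Let $M$ be an ample line bundle on $Y$ whose global sections realize arbitrary $2$-jets at any two distinct points. Let $u$ be a general section of $M$ and put
$$
Z=\{u=\bar u=0\},\qquad Z_0=\{u=0\}\cap S,
$$
where $\bar u=\iota^*u$ is a section of $\iota^*M$.

\begin{lemma}\label{bertini}
The scheme $Z$ is a nodal curve $Z_0\cup Z'$, where $Z_0$ and $Z'$ are smooth and no component of $Z'$ is fixed pointwise. The bundle $M|_Z$ has a Hermitian form with values in $\omega_Z$.
\end{lemma}
\begin{proof}
Let $y\ne\iota(y)$. The condition that $u$ and $\bar u$ vanish at $y$ with dependent differentials has codimension four. So $Z$ is a smooth curve outside the fixed locus. It also misses the isolated fixed points.

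Near a point of $S$ take coordinates $x_1,x_2,z$ in which $\iota$ changes only the sign of $z$, and trivialize $M$. Write $u=u_++zu_-$ with $u_\pm$ invariant. The ideal of $Z$ is $(u_+,zu_-)$. The $1$-jets of $u_+|_S$ and $u_-|_S$ can be prescribed arbitrarily. Hence for general $u$ the curve $\{u_+=0\}\cap S$ is smooth, and $(u_+,u_-,z)$ is a system of coordinates wherever these three functions vanish. This proves the first statement, with $Z'=\{u_+=u_-=0\}$ locally.

Adjunction and $\Omega$ identify $(M\otimes\iota^*M)|_Z$ with $\omega_Z$. Let $\theta(m,m')$ be the image of $m\otimes\bar m'$. On the smooth locus of $Z$, in a trivialization of $M$ over a stable open set, it is determined by
$$
m\bar m'\,\Omega=du\wedge d\bar u\wedge\theta(m,m').
$$
Both $\Omega$ and $du\wedge d\bar u$ change sign under $\iota^*$. Thus $\iota^*\theta(m,m')=\theta(m',m)$.
\end{proof}

For $\alpha,\beta\in\widehat G$ we consider the Hermitian bundle of rank four
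$$
E=(\calO_Y\oplus L_\alpha)\otimes(\calO_Y\oplus L_\beta),
$$
where the sums are orthogonal.

\begin{lemma}\label{lagrangian}
The bundle $E|_Z$ has a Lagrangian subbundle $\Lambda$ with
$$
\deg\Lambda\equiv\int_{Z_0}\big([\alpha]^2+[\alpha][\beta]+[\beta]^2\big)\pmod 2.
$$
\end{lemma}
\begin{proof}
We start on $Z'$. Let $e$ be a rational section of $L_\alpha|_{Z'}$ which is non-zero on each component. The map $Z'\to Z'/\iota$ has degree two over each component, so by Tsen's theorem there is a rational function $f$ with $f\bar f=-h(e,e)$. Since $Z'$ is smooth, the isotropic vector $(f,e)$ spans a Lagrangian subbundle $R\subset(\calO_Y\oplus L_\alpha)|_{Z'}$. Then $\Lambda'=R\otimes(\calO_Y\oplus L_\beta)$ is Lagrangian in $E|_{Z'}$, of even degree $2\deg R$.

For $y\in Z_0$ the isotropic planes of the quadratic space $E_y$ form two rulings. The two isotropic lines of $(\calO_Y\oplus L_\alpha)_y$, tensored with $(\calO_Y\oplus L_\beta)_y$, give complementary planes. These belong to the same ruling. The rulings so selected form a $\IP^1$-bundle over $Z_0$, and $\Lambda'_y$ is a point of this bundle for every node $y$ of $Z$. A $\IP^1$-bundle over a smooth complex curve has a section through finitely many given points in distinct fibres. We get a Lagrangian subbundle $\Lambda_0\subset E|_{Z_0}$ which agrees with $\Lambda'$ at the nodes. The two glue to a Lagrangian subbundle $\Lambda\subset E|_Z$.

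The orthogonal bundle $E|_S$ is the complexification of a Euclidean bundle $E_\IR$ with total Stiefel-Whitney class $(1+[\alpha])(1+[\beta])(1+[\alpha]+[\beta])$. Taking real parts gives an isomorphism of real bundles $\Lambda_0\to E_\IR|_{Z_0}$. Hence $c_1(\Lambda_0)$ reduces to $w_2(E_\IR)|_{Z_0}$, and the formula follows.
\end{proof}

\subsection{The congruence}
For $\alpha,\beta,\lambda\in\widehat G$ let $\nu(\alpha,\beta,\lambda)$ be the number of triples $(i,j,k)\in\{0,1\}^3$ such that $\alpha^i\beta^j\lambda^{2k}=1$.

\begin{pro}\label{congruence}
We have
$$
\nu(\alpha,\beta,\lambda)\equiv\int_S[\alpha][\beta][\lambda]^2\pmod 2.
$$
\end{pro}
\begin{proof}
Let $A$ be a large even power of an ample line bundle isomorphic to its pull-back by $\iota$. We apply the previous subsection to $M=A\otimes L_\lambda$. Since $M\otimes\iota^*M^{-1}\cong L_{\lambda^2}$, the Koszul complex gives an exact sequence
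$$
0\to E\otimes\iota^*M^{-1}\to E\oplus(E\otimes L_{\lambda^2})\to\mathcal I_Z\otimes E\otimes M\to0.
$$
The bundle $E$ is a sum of four torsion line bundles. By Kodaira vanishing the first term has no cohomology in degrees below three, and $h^0(E\otimes M)=4\chi(A)$. By (\ref{cohL}) the last term has $h^0=\nu(\alpha,\beta,\lambda)$ and $h^1=0$. Therefore
$$
h^0(Z,E\otimes M)=4\chi(A)-\nu(\alpha,\beta,\lambda).
$$
By Lemmas \ref{bertini} and \ref{lagrangian} we can apply Lemma \ref{parity} to $F=(E\otimes M)|_Z$ and $F_1=\Lambda\otimes M$. We find
$$
\nu(\alpha,\beta,\lambda)\equiv\chi(Z,\Lambda\otimes M)=\deg\Lambda+2\chi(Z,M)\equiv\deg\Lambda\pmod2.
$$
As $A$ is a square, the class of $Z_0$ in $H^2(S,\IF_2)$ is $[\lambda]^2$. The statement now follows from Lemma \ref{lagrangian} and (\ref{squares}).
\end{proof}

\begin{cor}\label{exponent}
The exponent of $G$ divides four.
\end{cor}
\begin{proof}
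For $\alpha=\beta=\lambda$ the eight characters are $1,\lambda,\lambda,\lambda^2,\lambda^2,\lambda^3,\lambda^3,\lambda^4$. Since $[\lambda]^4=0$ by (\ref{squares}), an even number of them are trivial. So $\lambda^4=1$ for every $\lambda\in\widehat G$.
\end{proof}

\section{Elements of order four}

\begin{pro}\label{no42}
The group $G$ is not isomorphic to $\IZ/4\times\IZ/2$.
\end{pro}
\begin{proof}
Assume that it is. Let $\lambda,\beta$ be generators of $\widehat G$ of orders four and two. Then $\nu(\lambda,\beta,\lambda)=1$. By Proposition \ref{congruence} there is a connected component $S_1$ of $S$ on which
\begin{equation}\label{nonzero}
[\lambda]^3[\beta]\neq0.
\end{equation}
The surface $S_1$ is not rational or ruled, because in that case $H^1(S_1,\IF_2)$ is zero or comes from a curve. It is not abelian either, because $[\lambda]^2\neq0$.

Let $T\subset X$ be a component of the preimage of $S_1$. It is fixed pointwise by some $t\in\Gamma\setminus G$. If $\gamma\in G$ preserves $T$, then $\gamma t\gamma^{-1}=\gamma^2t$ also fixes $T$ pointwise, so $\gamma^2=1$. By (\ref{squares}) and (\ref{nonzero}) the classes $[\lambda]$ and $[\beta]$ are linearly independent on $S_1$, so the covering $T\to S_1$ has degree at least four. Hence the stabilizer of $T$ in $G$ is $G[2]$. Fix $g\in G$ of order four. Then $T'=gT$ is disjoint from $T$, and $\Gamma$ permutes $T$ and $T'$.

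We show that $T$ moves in a pencil. Let $H$ be a $G$-invariant ample divisor. By the Hodge index theorem the form $(D,D')\mapsto D\cdot D'\cdot H$ on $\Pic(X)\otimes\IR$ is non-degenerate with exactly one positive direction. By adjunction $T^2\cdot H=K_T\cdot H\geq0$, since $T$ has non-negative Kodaira dimension. So $T$ and $T'$ are orthogonal vectors of the closed positive cone, and they are proportional. They have the same degree and $X$ is simply connected, hence they are linearly equivalent. It follows that $K_T\cong\calO_T(T)$ is trivial and that $h^0(\calO_X(T))=2$. We obtain a $\Gamma$-equivariant morphism
$$
\phi\colon X\to\IP^1,\qquad \phi^{*}(0)=T,\quad \phi^{*}(\infty)=T'.
$$
A group of order four does not act freely on a K3 surface, so $T$ is abelian.

As $S_1$ is not abelian, some $\sigma\in G[2]$ is not a translation of $T$. It has no fixed point, so its linear part has eigenvalues $1$ and $-1$. It preserves $\Omega$, hence acts by $-1$ on the normal bundle of $T$, and by $z\mapsto-z$ on $\IP^1$. The element $t$ acts on $\IP^1$ in the same way. So $v=t\sigma$ is trivial on $\IP^1$ and agrees with $\sigma$ on $T$. The element $g$ acts by $z\mapsto c/z$ for some $c\neq0$. Thus $g^2$ is trivial on $\IP^1$ and preserves the $2$-form of $T$. Having no fixed point, it is a translation of $T$.

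The sheaf $\mathcal R=R^1\phi_*\calO_X\cong R^1\phi_*\omega_X$ is torsion free by \cite{Kollar}, hence locally free of rank two. The Leray spectral sequence gives $H^0(\mathcal R)=H^1(\mathcal R)=0$, so $\mathcal R\cong\calO(-1)^{\oplus2}$. An endomorphism of $\mathcal R$ is therefore determined by its value on the fibre $H^1(T,\calO_T)$. So $g^2$ acts trivially on $\mathcal R$, and $v$ has two eigenbundles, both isomorphic to $\calO(-1)$. For $\gamma\in G$ we have $\gamma v\gamma^{-1}=\gamma^2v$ with $\gamma^2\in\langle g^2\rangle$, so $G$ preserves each eigenbundle.

The action of the abelian group $G$ on $\IP^1$ thus lifts to a linear action on $\IC^2$, and it must have a fixed point. But $z\mapsto-z$ and $z\mapsto c/z$ have no common fixed point.
\end{proof}

\section{Elementary abelian groups}

\subsection{Results on surfaces and terminal threefolds}
We will use the following known theorems.

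\begin{theorem}\label{known}\text{}
\begin{itemize}
\item[1)] \cite{Takayama} A resolution of a projective variety with log terminal singularities induces an isomorphism of fundamental groups.
\item[2)] \cite{MoriProkhorov} Let $U\to T$ be a projective morphism from a terminal threefold onto a normal surface, with connected one-dimensional fibres and $-K_U$ relatively ample. Then $T$ has only Du Val singularities.
\item[3)] \cite{Kawamata} For a terminal $\IQ$-factorial Fano threefold of Picard number one, the sum of $r-1/r$ over the indices $r$ in Reid's basket is less than $24$.
\item[4)] \cite{Sano} A terminal Fano threefold without points of type $cAx/4$ deforms to a Fano threefold with only terminal quotient singularities.
\item[5)] \cite{IskovskikhProkhorov} A smooth Fano threefold $V$ of Picard number one has $(-K_V)^3\leq22$ or $(-K_V)^3\in\{24,32,40,54,64\}$. The value $24$ occurs only for cubics in $\IP^4$.
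\item[6)] \cite{ProkhorovG} Let $V$ be a smooth Fano threefold of Picard number greater than one, with a finite group $G$ of automorphisms such that $\rk\Pic(V)^G=1$. Then $(-K_V)^3\in\{12,20,24,28,30,48\}$. The value $24$ occurs only for divisors of degree $(1,1,1,1)$ in $(\IP^1)^4$.
\end{itemize}
\end{theorem}

In 3), a point of type $\frac12(1,1,1)$ contributes $3/2$ to the sum, and every non-Gorenstein point contributes at least $3/2$.

\begin{lemma}\label{surface}
The group $(\IZ/2)^3$ cannot act on a smooth projective rational surface so that every non-trivial element has finitely many fixed points.
\end{lemma}
\begin{proof}
Suppose that it does. An involution which preserves a $(-1)$-curve fixes some curve pointwise, as one sees at the point obtained by contracting it. So the equivariant minimal model program only contracts curves with trivial stabilizer, and the hypothesis is preserved. We may assume that the surface is an equivariant conic bundle over $\IP^1$ or a del Pezzo surface.

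In the first case some non-trivial element acts trivially on the base, since $(\IZ/2)^3$ does not embed in $\PGL_2(\IC)$. This element fixes a curve. In the second case, by the Lefschetz formula each involution has four fixed points and trace $1$ on $H^0(-K)$. This space has dimension $K^2+1$, so $8$ divides $K^2$. The surface is then $\IF_1$ or $\IP^1\times\IP^1$. An involution exchanging the two rulings of $\IP^1\times\IP^1$ fixes a curve, so we are again in the first case.
\end{proof}

\begin{lemma}\label{fano}
The group $G=(\IZ/2)^4$ cannot act on a smooth Fano threefold $V$ so that $\rk\Pic(V)^G=1$ and every non-trivial element has finitely many fixed points.
\end{lemma}
\begin{proof}
Each involution would have eight fixed points and trace $-1$ on $H^0(-K_V)$. So $h^0(-K_V)=\frac12(-K_V)^3+3$ is congruent to $15$ modulo $16$, that is, $(-K_V)^3\equiv24\pmod{32}$. By Theorem \ref{known}, $V$ is a cubic or a divisor of degree $(1,1,1,1)$.

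An involution of a cubic is linear. It fixes a plane of $\IP^4$ pointwise, hence a curve of $V$. In the other case $G$ permutes the four projections to $\IP^1$, which give the extremal rays of the nef cone. So the action extends to $(\IP^1)^4$, and it is transitive on the factors because $\rk\Pic(V)^G=1$. Some element then acts on the factors as a double transposition. It fixes a surface of $(\IP^1)^4$, hence a curve of the ample divisor $V$.
\end{proof}

\subsection{Isolated fixed points}
In the rest of this section we assume that $G\cong(\IZ/2)^4$, so that $\Gamma\cong(\IZ/2)^5$. The next argument is in the style of Conner and Floyd \cite{ConnerFloyd}.

\begin{lemma}\label{divisor}
Some $t\in\Gamma\setminus G$ fixes a surface.
\end{lemma}
\begin{proof}
Otherwise each of the $16$ elements $t$ has $16$ fixed points, which form one $\Gamma$-orbit. Remove an invariant union of small balls around these points and divide by $\Gamma$. We get a compact $6$-manifold $N$ with a principal $\Gamma$-covering, whose boundary has one component $\IR\IP^5$ for each $t$. A linear form $\xi\colon\Gamma\to\IF_2$ gives a class in $H^1(N,\IF_2)$, and this class is non-zero on the component of $t$ if and only if $\xi(t)=1$.

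Let $\xi_0,\dots,\xi_4$ be a basis of linear forms with $\ker\xi_0=G$. They all take the value $1$ at exactly one element, which lies in $\Gamma\setminus G$. So the class $\xi_0\cdots\xi_4\in H^5(N,\IF_2)$ takes the value $1$ on $\partial N$. This is impossible, since $\partial N$ is homologous to zero in $N$.
\end{proof}

\subsection{The minimal model program}
Fix $t$ as in Lemma \ref{divisor} and put $V=X/\langle t\rangle$. The singularities of $V$ are of type $\frac12(1,1,1)$, the group $G$ acts on $V$, and $-2K_V\sim_\IQ B$, where $B\neq0$ is the branch divisor. Since $K_V$ is not pseudo-effective, the $G$-equivariant minimal model program (see \cite{ProkhorovMMP}) ends with a $G$-Mori fibre space
$$
V\dashrightarrow V'\xrightarrow{\ f\ }T.
$$
This means that $V'$ is terminal, its $G$-invariant Weil divisors are $\IQ$-Cartier, $T$ is normal of dimension at most two, $f$ has connected fibres and invariant relative Picard number one, and $-K_{V'}$ is $f$-ample. If $\dim T=2$, all fibres are one-dimensional. The transform $B'\sim_\IQ-2K_{V'}$ of $B$ is $f$-ample.

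\begin{lemma}\label{mmp}
Let $1\neq g\in G$. The map $V\dashrightarrow V'$ is an isomorphism between neighbourhoods of $\Fix_V(g)$ and $\Fix_{V'}(g)$. Moreover $\Fix_{V'}(g)$ has the following properties.
\begin{itemize}
\item[a)] It is a non-empty disjoint union of surfaces and points in the smooth locus of $V'$. If it is finite, it is one $G$-orbit of $8$ points.
\item[b)] It is disjoint from $B'$. In particular it contains no curve contracted by $f$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U$ be one of the models in the program, or the target of one of its small contractions. Let $X_U$ be the normalization of $U$ in the function field of $X$. The group $\Gamma$ acts on $X_U$, and $U=X_U/\langle t\rangle$.

We claim that $G$ acts freely on $X_U$. The map $V\dashrightarrow U$ extracts no divisor, so the same holds for $X\dashrightarrow X_U$ and for $Y\dashrightarrow X_U/G$. Hence $\Omega$ trivializes the canonical sheaf of $X_U/G$. Since $\Omega$ is regular on every resolution, $X_U/G$ has canonical singularities. By Theorem \ref{known}\,1), the covering $X\to Y$ induces an \'etale covering of $X_U/G$. This covering is normal and has the function field of $X$, so it is $X_U$. This proves the claim.

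Let $\Sigma_U\subset U$ be the image of $\Fix_{X_U}(t)$. It contains the transform of $B$. A point of $X_U$ over $\Fix_U(g)$ is fixed by $g$ or by $tg$. By the claim it is fixed by $tg$ and not by $t$. Thus $\Fix_U(g)\cap\Sigma_U=\emptyset$, which gives b).

Let $V_i\to U$ be a birational contraction in the program. A contracted curve is negative on $K_{V_i}$, so it meets the transform of $B$, and its image lies in $\Sigma_U$. Therefore the contraction, and its flip if it is small, are isomorphisms over a neighbourhood of $\Fix_U(g)$. This proves the first statement. Finally, $\Fix_V(g)$ is the image of $\Fix_X(tg)$, near which $X\to V$ is \'etale. So a) follows from Lemma \ref{basic}.
\end{proof}

\begin{pro}\label{no2222}
The group $G$ is not isomorphic to $(\IZ/2)^4$.
\end{pro}
\begin{proof}
We obtain a contradiction for each value of $\dim T$.

\medskip
\textbf{Case $\dim T=1$.} We have $T\cong\IP^1$, since $X$ dominates $T$. So some $g\neq1$ acts trivially on $T$. It has a fixed point on every smooth fibre, which is a del Pezzo surface. By Lemma \ref{mmp}\,a) it fixes a surface. This surface contains curves contracted by $f$, against Lemma \ref{mmp}\,b).

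\medskip
\textbf{Case $\dim T=2$.} Let $K\subset G$ be the kernel of the action on $T$. By Lemma \ref{mmp}\,b) a surface fixed by an element $g\neq1$ dominates $T$. So the elements of $G\setminus K$ have finitely many fixed points on $V'$.

The group $K$ acts faithfully on a general fibre, hence $|K|\leq4$. Suppose that $|K|=4$. The surfaces fixed by a non-trivial element of $K$ form a $G$-invariant divisor which dominates $T$, and is therefore $f$-ample. It is disjoint from $B'$, so $B'\to T$ is finite. This map has degree four and $T$ is normal, so its fibres have at most four points. Now take $g\notin K$ and $y\in\Fix_{V'}(g)$. By Lemma \ref{mmp}\,b) the group $\langle g,K\rangle$, of order eight, acts freely on the non-empty fibre of $B'$ over $f(y)$. This is impossible.

So $|K|\leq2$, and there is a subgroup $G_0\cong(\IZ/2)^3$ with $G_0\cap K=\{1\}$. The quotient $V'/G_0$ is terminal, because the new singularities are of type $\frac12(1,1,1)$. By Theorem \ref{known}\,2) the surface $T/G_0$ has Du Val singularities. The fibres of $f$ are trees of rational curves, and an involution of such a curve has a fixed point. Hence the non-trivial elements of $G_0$ have finitely many fixed points on $T$.

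Thus $T\to T/G_0$ is \'etale in codimension one and $T$ has Du Val singularities. Local generators of the canonical sheaf of $T/G_0$ pull back to generators on the minimal resolution $\widetilde T$ of $T$. So an involution in $G_0$ has determinant one at each of its fixed points on $\widetilde T$, and these points are isolated.

By the Bochner principle for the holonomy group $\mathrm{SU}(3)$, the bundles $\Omega^1_X$ and $\mathrm{Sym}^2\Omega_X^2$ have no non-zero sections \cite{Beauville}. Since $X$ dominates $\widetilde T$, we get $q(\widetilde T)=P_2(\widetilde T)=0$. So $\widetilde T$ is rational by Castelnuovo's criterion. This contradicts Lemma \ref{surface}.

\medskip
\textbf{Case $\dim T=0$.} By Lemma \ref{mmp} each of the $15$ involutions in $G$ fixes exactly one orbit of smooth points. So $W=V'/G$ is a terminal $\IQ$-factorial Fano threefold of Picard number one with $15$ points of type $\frac12(1,1,1)$, and $V'\to W$ is \'etale away from them. Since $16\cdot\frac32=24$, Theorem \ref{known}\,3) shows that the other singular points of $W$ are Gorenstein. They are therefore isolated hypersurface singularities.

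Let $\mathcal W\to\Delta$ be a deformation of $W$ over a small disc, as in Theorem \ref{known}\,4). The $15$ quotient points are rigid \cite{Schlessinger}, so the family is trivial near them and they extend to $15$ sections. The other singular points are smoothed. The complement of the $15$ sections has the homotopy type of its central fibre, so the \'etale $G$-covering extends to it. Near each section the covering is a disjoint union of punctured balls times $\Delta$, which we fill in.

This gives a $G$-equivariant deformation of $V'$ to a smooth Fano threefold $V_s$, on which every involution in $G$ has eight fixed points. The Milnor fibres are bouquets of $3$-spheres, so $H^2(V',\IQ)\cong H^2(V_s,\IQ)$ as $G$-modules. Both varieties have $H^1(\calO)=H^2(\calO)=0$, hence $\rk\Pic(V_s)^G=\rk\Pic(V')^G=1$. This contradicts Lemma \ref{fano}.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
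Let $G$ be the fundamental group of a Calabi-Yau threefold with a non-symplectic involution. By Lemma \ref{basic} and Corollary \ref{exponent} we have $G\cong(\IZ/4)^a\times(\IZ/2)^b$. By Remark \ref{subgroups} and Propositions \ref{no42} and \ref{no2222}, it has no subgroup isomorphic to $\IZ/4\times\IZ/2$ or to $(\IZ/2)^4$. So either $(a,b)=(1,0)$, or $a=0$ and $b\leq3$. These five groups occur by Examples \ref{quadrics} and \ref{four}.
\end{proof}

\begin{remark}
In dimension five, elements of odd order do occur. On the Fermat hypersurface $\sum_{i\in\IZ/7}x_i^7=0$ in $\IP^6$, the automorphism $x_i\mapsto\zeta^ix_i$, with $\zeta$ a primitive seventh root of unity, generates a free action of $\IZ/7$ which preserves the volume form. The permutation $x_i\mapsto x_{-i}$ normalizes this action. It is odd, so it changes the sign of the volume form.
\end{remark}

\end{document}
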